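\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{P}
\newtheorem*{thm}{Theorem}
\newtheorem*{ac}{AC}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal Finite Local Models for the Noisy GHZ Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite local models that exploit undetected particles are known for the ideal GHZ experiment with three particles and three spin directions. They leave open how efficient a local model can be with many particles, arbitrary directions and noise. We answer this question asymptotically. For the $n$-particle GHZ state at any fixed visibility $0<v<1$, the critical detection efficiency is $(c(v)+o(1))/\sqrt n$. Below this value a finite local model reproduces all spin measurements exactly. Above it no local model exists, even for finitely many equatorial directions. The best previous upper bound was $O(n^{-1/6})$. The constant $c(v)$ is determined by a convex problem on the circle. It is within one per cent of $\pi^{-1}\sqrt{24\ln(\sqrt2/v)}$ for $v\le3/4$, and $c(v)^2\ln\frac1{1-v}\to\frac23$ as $v\to1$.
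\end{abstract}

\section{Introduction}\label{intro}

The Greenberger--Horne--Zeilinger (GHZ) argument \cite{ghz} excludes local hidden variables if every particle is registered. When the hidden variables may also decide which particles are registered \cite{pearle,fine}, its conclusion depends on the detection efficiency $\eta$.

Szab\'o and Fine \cite{sf} used this freedom to build local ``prism'' models of the GHZ experiment. Garola, Persano, Pykacz and Sozzo \cite{gpps} then obtained a family of finite local models which reproduce the quantum probabilities conditional on detection and contain the toy models of \cite{sf}. Their family concerns three particles in the pure GHZ state and three orthogonal directions. The detection probabilities in their examples depend on the direction and are not claimed to be optimal.

Optimal efficiencies are known for two settings and no noise. The threshold is $3/4$ for three particles \cite{larsson} and $n/(2n-2)$ for $n$ particles \cite{crv}. With more settings, Buhrman, H\o yer, Massar and R\"ohrig proved that it is $O(1/n)$ without noise \cite{bhmr03} and $O(n^{-1/6})$ at constant noise \cite{bhmr06}. P\'al, V\'ertesi and Brunner \cite{pvb} found better inequalities for small $n$ (see also \cite{dvp}), and gave evidence that their tests tolerate arbitrarily low efficiency at any fixed visibility as $n$ grows. On the side of models, guessing the settings gives an efficiency of order $1/m$ for $m$ settings \cite{mp}. Branciard and Gisin \cite{bg} reached efficiency $1/2$ for all equatorial measurements on three particles. To our knowledge, even the exponent of $n$ in the noisy threshold has remained unknown.

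Here we determine both the exponent and the leading constant, for every visibility $0<v<1$ and all spin directions, and we show that finite models attain them. In particular, any fixed amount of white noise raises the threshold from $O(1/n)$ to order $n^{-1/2}$. The constant is asymptotic in $n$, and we do not claim to improve the numerical values known for few particles. We fix the setting and state the theorem in Sec.~\ref{ess}. We construct the models in Sec.~\ref{family} and prove their optimality in Sec.~\ref{opt}. In Sec.~\ref{ex} we evaluate the constant by means of two explicit examples.

\section{The essentials of the noisy GHZ experiment}\label{ess}

Let $n\ge2$ and $0<v<1$, and consider the state
\[
\rho_v=v\,|\mathrm{GHZ}\rangle\langle\mathrm{GHZ}|+(1-v)\,2^{-n}I,\qquad
|\mathrm{GHZ}\rangle=\tfrac1{\sqrt2}\big(|0\cdots0\rangle+|1\cdots1\rangle\big).
\]
The spin of particle $j$ is measured along $\mathbf u_j=(s_j\cos\phi_j,s_j\sin\phi_j,z_j)$, where $s_j=\sqrt{1-z_j^2}$, with outcome $a_j=\pm1$. Put $S=\prod_js_j$ and $\Phi=\sum_j\phi_j$. For a nonempty set $J$ of particles, the quantum probability of the outcomes $(a_j)_{j\in J}$ is
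\begin{equation}\label{qm}
p_J=2^{-|J|}\Big[1-v+\frac v2\prod_{j\in J}(1+a_jz_j)+\frac v2\prod_{j\in J}(1-a_jz_j)+\chi_J\,v\,a_1\cdots a_nS\cos\Phi\Big],
\end{equation}
where $\chi_J=1$ if $J$ contains all the particles and $\chi_J=0$ otherwise.

A \emph{local model} consists of a random variable $\lambda$, independent of the directions, and of response probabilities $R_j(a|\mathbf u,\lambda)\ge0$ such that
\begin{equation}\label{adm}
R_j(+1|\mathbf u,\lambda)+R_j(-1|\mathbf u,\lambda)\le1 .
\end{equation}
The remaining probability is that of the no-registration outcome. The model is \emph{finite} if $\lambda$ takes finitely many values. It has \emph{efficiency} $\eta$ for $\rho_v$ if it satisfies the following adequacy condition.

\begin{ac}
For every nonempty $J$ and all directions and outcomes,
\[
\E\prod_{j\in J}R_j(a_j|\mathbf u_j,\lambda)=\eta^{|J|}p_J .
\]
\end{ac}

\noindent\emph{Justification.} By inclusion--exclusion, AC says that the model reproduces all the statistics of the quantum experiment with independent detectors of efficiency $\eta$. It implies the adequacy condition of \cite{gpps}, which concerns only probabilities conditional on detection.

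\medskip
The \emph{critical efficiency} $\eta^*(n,v)$ is the supremum of the efficiencies of local models for $\rho_v$. Every smaller efficiency is attained, since outcomes can be discarded locally. If only finitely many directions are used, every local model is a mixture of finitely many deterministic assignments of outcomes.

We now define the constant. Angles are taken modulo $2\pi$, $\|x\|$ is the distance from $x$ to $2\pi\mathbb Z$, and $\sinc x=(\sin x)/x$. We use repeatedly that $0\le\sinc x\le e^{-x^2/6}$ for $|x|\le\pi$. Densities and convolutions on the circle refer to $d\theta/2\pi$ unless stated otherwise. The wrapped Gaussian
\[
W_\sigma(\theta)=1+2\sum_{l\ge1}e^{-l^2\sigma^2/2}\cos l\theta=\frac{\sqrt{2\pi}}{\sigma}\sum_{l\in\mathbb Z}e^{-(\theta+2\pi l)^2/2\sigma^2}
\]
is positive and decreases with $\|\theta\|$. Put
\[
\sigma_k=\sigma\quad(k\text{ odd}),\qquad\sigma_k=2\sigma\quad(k\text{ even}),\qquad q_k=e^{-\sigma_k^2/2}.
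\]
Let $\K_\sigma$ be the set of densities
\begin{equation}\label{K}
p(\theta)=w+\sum_{k\ge1}\int W_{\sigma_k}(k\theta-\omega)\,d\mu_k(\omega),
\end{equation}
where $w\ge0$, the $\mu_k$ are nonnegative measures of mass $|\mu_k|$, and $w+\sum_k|\mu_k|=1$. We define
\begin{equation}\label{c}
\sigma(v)=\sup\{\sigma>0:\ 1+v\cos\theta\in\K_\sigma\},\qquad c(v)=\frac{\sqrt{12}}{\pi}\,\sigma(v).
\end{equation}

\begin{prop}\label{pK}
(i) $\K_\sigma$ is convex, invariant under rotations and reflections, and closed under weak convergence of measures.

(ii) $1\pm q_k\cos k\theta\in\K_\sigma$ for every $k\ge1$.

(iii) If $\sigma<\sigma'$ and $1+v\cos\theta\in\K_{\sigma'}$, there is $u'>v$ such that $1+u\cos\theta\in\K_\sigma$ for all $0\le u\le u'$.
\end{prop}

\begin{proof}
In (i) only closedness needs proof. Given a convergent sequence, pass to a subsequence along which every $\mu_k$ converges weakly. The Fourier coefficient of index $l\ne0$ involves only the finitely many $k$ dividing $l$. The limit therefore has the form (\ref{K}), with any missing mass assigned to $w$.

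For (ii), take $d\mu_k=(1\pm\cos\omega)\,d\omega/2\pi$.

For (iii), let $r^2=\sigma'^2-\sigma^2$ and $\tau=\min W_r\in(0,1)$. Both $W_r$ and $W_{2r}=W_r*W_{\sqrt3r}$ are at least $\tau$. Since $W_{\sigma'}=W_\sigma*W_r$ and $W_{2\sigma'}=W_{2\sigma}*W_{2r}$, every $p\in\K_{\sigma'}$ satisfies $(p-\tau)/(1-\tau)\in\K_\sigma$. Take $u'=v/(1-\tau)$ and use convexity.
\end{proof}

By (ii), $\sigma(v)>0$. The first Fourier coefficient of (\ref{K}) has modulus at most $q_1$, so $\sigma(v)<\infty$. By (iii), $1+v\cos\theta\in\K_\sigma$ for every $\sigma<\sigma(v)$.

\begin{thm}
Let $0<v<1$.

(a) For every $n\ge2$,
\[
\frac1\pi\sqrt{\frac{6(1-v)}n}\ \le\ \eta^*(n,v)\ \le\ \frac1\pi\sqrt{\frac{24\ln(2/v)}n}.
\]

(b) $\lim_{n\to\infty}\sqrt n\,\eta^*(n,v)=c(v)$. More precisely, let $\eta=c/\sqrt n$ with $c>0$ fixed. If $c<c(v)$, then for all large $n$ there is a finite local model of efficiency $\eta$, valid for all spin directions. If $c>c(v)$ and $m_n/\sqrt n\to\infty$, then for all large $n$ there is no local model of efficiency $\eta$, even for $m_n$ equally spaced equatorial directions.

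(c) One has
\[
\ln\frac{\sqrt2}v-\frac{v^8}8\ \le\ \frac{\pi^2c(v)^2}{24}\ \le\ \ln\frac{\sqrt2}v,
\]
where the upper bound holds for all $v$ and the lower bound for $v\le3/4$. Moreover,
\[
\lim_{v\to1}c(v)^2\ln\frac1{1-v}=\frac23 .
\]
\end{thm}

Part (a) follows from P\ref{pmodel} and P\ref{pbell}, part (b) from P\ref{pmodel}, P\ref{pfinite} and P\ref{popt}, and part (c) from P\ref{pstrong} and P\ref{pweak}.

\section{A family of finite local models for the noisy GHZ experiment}\label{family}

In our models a particle is registered when a multiple of its measurement angle falls in a hidden window. Randomly placed sectors and mixtures of odd multiples of the angles were used for equatorial measurements in \cite{bg}. We first combine windows so as to obtain an exact cosine, then treat arbitrary directions, and finally make the model finite.

Let $g_A(x)=\pi/A$ if $\|x\|\le A$, and $g_A(x)=0$ otherwise. Given a \emph{triple} $(k,\omega,A)$, with $k$ a positive integer, draw angles $\lambda_1,\dots,\lambda_n$ uniformly subject to $\sum_j\lambda_j=\omega$. Any $n-1$ of them are independent and uniform. Hence, for arbitrary angles $\psi_j$,
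\begin{equation}\label{win}
\E\prod_{j\in J}g_A(k\psi_j-\lambda_j)=
\begin{cases}1,&|J|<n,\\ G_A\big(k\sum_j\psi_j-\omega\big),&|J|=n,\end{cases}
\end{equation}
where $G_A(\theta)=g_A^{*n}(\theta)=1+2\sum_{l\ge1}\sinc^n(lA)\cos l\theta$.

Fix $\eta'\in(0,1]$ and put $\alpha=\pi\eta'/2$. A triple is \emph{narrow} if $A=\alpha$ and $k$ is odd, and \emph{wide} if $A=2\alpha$. Thus $g_A\le2/\eta'$ in the first case and $g_A\le1/\eta'$ in the second. A \emph{phase law of visibility $u$} is a probability distribution on narrow and wide triples such that
\[
\E\,G_A(k\theta-\omega)=1+u\cos\theta\quad\text{for all }\theta .
\]
Put $b_n=\sinc^n(2\alpha)$. Wide triples with fixed $k$, and with $\omega$ of density $1+r\cos(\omega-\omega_0)$, $0\le r\le1$, give
\begin{equation}\label{wide}
\E\,G_{2\alpha}(k\theta-\omega)=1+r\,b_n\cos(k\theta-\omega_0).
\end{equation}
In particular, wide triples alone give every visibility in $[0,b_n]$.

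\begin{prop}\label{plaw}
Let $1+u'\cos\theta\in\K_\sigma$, $0<u<u'$ and $\eta'=\sqrt{12}\,\sigma/(\pi\sqrt n)$. There is $N$ such that, for all large $n$, there is a phase law of visibility $u$ whose narrow triples all have $k\le N$.
\end{prop}

\begin{proof}
Let $\|f\|_F$ be the sum of the moduli of the Fourier coefficients of $f$. Since $n\alpha^2/3=\sigma^2$, we have $G_\alpha\to W_\sigma$ and $G_{2\alpha}\to W_{2\sigma}$ in this norm. Indeed, for $A=\alpha$ or $2\alpha$, the coefficients converge one by one, and those with $lA\le\pi$ are dominated by $e^{-l^2\sigma^2/2}$. The others contribute at most
\[
2\sum_{l>\pi/A}(lA)^{-n}\le2\pi^{-n}\Big(1+\frac{\pi}{(n-1)A}\Big)\to0 .
\]
Also $b_n\to e^{-2\sigma^2}$.

Put $\tau=1-u/u'$ and write $1+u'\cos\theta$ in the form (\ref{K}). Choose $N$ such that
\[
\|W_\sigma-1\|_F\sum_{k>N}|\mu_k|<\tfrac12\tau e^{-2\sigma^2}.
\]
For $k\le N$, replace $W_{\sigma_k}$ by $G_\alpha$ if $k$ is odd and by $G_{2\alpha}$ if $k$ is even. For $k>N$, replace it by the constant $1$, which is available by (\ref{wide}). This gives a distribution on triples with average $1+u'\cos\theta+e_n(\theta)$, where $e_n$ has mean zero and $\|e_n\|_F\le\tau b_n$ for large $n$.

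The function $1-(1-\tau)e_n/\tau$ is then a convex combination of the functions (\ref{wide}). Mixing the two distributions with weights $1-\tau$ and $\tau$ cancels $e_n$ and leaves $1+u\cos\theta$.
\end{proof}

\begin{prop}\label{pmodel}
The state $\rho_v$ has a local model of efficiency $\eta$, valid for all directions, in each of the following cases:

(i) $v\le\sinc^n(\pi\eta)$;

(ii) $\eta=c/\sqrt n$, with $c<c(v)$ fixed and $n$ large enough.
\end{prop}

\begin{proof}
\emph{Construction.} The hidden variable consists of a label $b$, a real number $\kappa$, a triple, and the angles $\lambda_j$ associated with that triple. The label takes the values $0,+1,-1$ with probabilities $1-v,v/2,v/2$. Given $b$ and $\kappa$, the triple is drawn from a phase law, as follows.

If $b=0$, the phase law has visibility $v$ and $\kappa$ has density
\[
f_0(\kappa)=\frac1{\pi(1-v)}\Big(\frac1{1+\kappa^2}-\frac1{v^{-2}+\kappa^2}\Big)\ge0 .
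\]
If $b=\pm1$, the phase law has visibility $u(\kappa)$ and $\kappa$ has density $f_1$. These are specified below and satisfy
\begin{equation}\label{f1}
f_1(\kappa)\,u(\kappa)=v\,h(\kappa),\qquad h(\kappa)=\tfrac12\sech(\pi\kappa/2).
\end{equation}
We shall use the standard Fourier transforms
\begin{equation}\label{ft}
\int e^{i\kappa\ln S}f_0(\kappa)\,d\kappa=\frac{S-vS^{1/v}}{1-v}\quad(0<S\le1),\qquad\int e^{i\kappa T}h(\kappa)\,d\kappa=\sech T .
\end{equation}

Put $\gamma=1/v-1$ and $t_j=\artanh z_j$. Let $\xi_j$ be independent auxiliary angles, with laws depending only on $z_j$ and $n$, such that $\E e^{i\xi_j}=s_j^\gamma$. Define
\[
\Psi_j(a)=\phi_j+\frac{1-a}2\,\pi+
\begin{cases}\kappa\ln s_j,&b=0,\\ \kappa\,a\,t_j+\xi_j,&b=\pm1.\end{cases}
\]
If $s_j=0$, let $\Psi_j(a)$ be an independent uniform angle instead. With $\E'$ denoting the average over these auxiliary angles, the response is
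\begin{equation}\label{resp}
R_j(a)=\eta\,\frac{1+b\,a\,z_j}2\;\E'g_A\big(k\Psi_j(a)-\lambda_j\big).
\end{equation}

\emph{Condition AC.} By (\ref{win}), the average of $\prod_{j\in J}R_j(a_j)$ reproduces $\eta^{|J|}$ times the part of (\ref{qm}) that does not contain $\chi_J$. For $|J|=n$ there is one further term, which comes from the cosine in the phase laws. It vanishes if $S=0$, as required.

For $S>0$, put $T=\sum_ja_jt_j$, so that $\prod_j(1\pm a_jz_j)=Se^{\pm T}$. By (\ref{f1}) and (\ref{ft}), the further term is $(\eta/2)^na_1\cdots a_n\cos\Phi$ multiplied by
\[
(1-v)\,v\,\frac{S-vS^{1/v}}{1-v}+\frac v2\,S\,(e^T+e^{-T})\,v\,S^\gamma\sech T=vS .
\]
Thus AC holds. It remains to specify the free choices and to check (\ref{adm}).

\emph{Case (i).} Take $\eta'=\eta$, $f_1=h$ and $u(\kappa)=v$. Only wide triples are needed, since $v\le b_n$. Let $\xi_j=0$ with probability $s_j^\gamma$, and let $\xi_j$ be uniform otherwise. For wide triples $\eta g_A\le1$, and the weights $(1+baz_j)/2$ sum to one. This gives (\ref{adm}).

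\emph{Case (ii).} Choose $\delta>0$ with $\sigma:=\pi(1+\delta)c/\sqrt{12}<\sigma(v)$, and put $\eta'=(1+\delta)\eta$. By P\ref{pK}(iii) and P\ref{plaw}, there are $u>v$ and $N$ such that, for all large $n$, a phase law of visibility $u$ exists with $k\le N$ in its narrow triples. Mixing it with the constant function gives the phase law of visibility $v$ needed for $b=0$.

Since $b_n$ has a positive limit, we can fix $K>0$ such that
\[
\frac vu+\frac v{b_n}\int_{|\kappa|>K}h(\kappa)\,d\kappa\le1\quad\text{for all large }n.
\]
For $|\kappa|\le K$, use the phase law of visibility $u(\kappa)=u$. For $|\kappa|>K$, use wide triples with a constant visibility in $(0,b_n]$, chosen so that the function $f_1$ defined by (\ref{f1}) has integral one. The last inequality makes this choice possible.

Put $z_0=\min\{\delta,\tanh(\pi/(4NK))\}$. If $|z_j|\le z_0$, choose $\xi_j$ as in case (i). If $z_0<|z_j|<1$, let $\xi_j$ be uniform on $[-2\alpha,2\alpha]$ with probability $s_j^\gamma/\sinc(2\alpha)$, and uniform on the circle otherwise. This probability is at most one for large $n$, because $s_j^\gamma\le(1-z_0^2)^{\gamma/2}<1$ and $\alpha\to0$.

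Condition (\ref{adm}) holds for wide triples as before. It also holds when $s_j=0$, since then $\E'g_A=1$. For a narrow triple, $n$ large and $s_j>0$, there are three possibilities.
\begin{itemize}
\item $b=0$. Since $k$ is odd, the angles $k\Psi_j(\pm1)$ are antipodal, and at most one lies in the window. The sum in (\ref{adm}) is at most $\eta/\eta'\le1$.
\item $b=\pm1$ and $|z_j|\le z_0$. Here $|2k\kappa t_j|\le\pi/2$. When $\xi_j=0$, the angles $k\Psi_j(\pm1)$ are therefore at distance at least $\pi/2>2\alpha$, and at most one lies in the window. The sum is at most $s_j^\gamma(1+\delta)\eta/\eta'+(1-s_j^\gamma)\eta\le1$.
\item $b=\pm1$ and $|z_j|>z_0$. The angle $k\xi_j$ is uniform either on the circle or on an arc of length $4k\alpha\le2\pi$. The window has length $2\alpha$, so it is hit with probability at most $1/2$. Hence $\E'g_\alpha\le1/\eta'$, and the sum is at most $\eta/\eta'\le1$.\qedhere
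\end{itemize}
\end{proof}

Case (i) gives the lower bound in part (a) of the Theorem, because $\sinc^n(\pi\eta)\ge1-n\pi^2\eta^2/6$ when $\pi^2\eta^2\le6$.

To make the models finite we adapt the polyhedral approximation method of \cite{bhqb,hirsch,cav}.

\begin{prop}\label{pfinite}
If $v<v'$ and $\rho_{v'}$ has a local model of efficiency $\eta$, then $\rho_v$ has a finite local model of efficiency $\eta$, valid for all directions.
\end{prop}

\begin{proof}
Let $\Delta_r$ be the qubit map that multiplies Bloch vectors by $r\in(0,1)$. Write
\[
\rho'=(\Delta_r^{-1})^{\otimes n}\rho_v=\frac v{v'}\,\rho_{v'}+\Big(1-\frac v{v'}\Big)\tau_r .
\]
The operator $\tau_r$ is Hermitian, has trace one, and tends to $2^{-n}I$ as $r\to1$. For $r$ close to $1$ it is a convex combination of $2^{-n}I$ and the separable states $2^{-n}(I\pm P)$, where $P\neq I$ is a product of Pauli matrices. Hence $\rho'$ has a local model of efficiency $\eta$.

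Choose a finite set $D$ of unit vectors whose convex hull contains the ball of radius $r$. Restricted to $D$, the model for $\rho'$ is a mixture of at most $3^{n|D|}$ deterministic assignments. Take these as the hidden states. For a direction $\mathbf u$, write $r\mathbf u=\sum_{\mathbf d\in D}w_{\mathbf d}\,\mathbf d$ as a convex combination, and respond as for $\mathbf d$ with probability $w_{\mathbf d}$. This reproduces the measurements with Bloch vectors $r\mathbf u_j$ on $\rho'$. Their statistics are those of the directions $\mathbf u_j$ on $\Delta_r^{\otimes n}\rho'=\rho_v$.
\end{proof}

If $c<c(v)$, then P\ref{pK}(iii) gives $v'\in(v,1)$ with $c<c(v')$. Applying P\ref{pmodel}(ii) to $v'$, and then P\ref{pfinite}, proves the existence statement in part (b).

\section{Optimality of the models in the family}\label{opt}

We now allow only the $m\ge2$ equatorial directions $\phi=\pi l/m$, $0\le l<m$. Label the outcome $a$ along $\phi$ by the angle $\psi=\phi+(1-a)\pi/2$. These labels form the subgroup $\Gamma$ of order $2m$ of the circle. A deterministic assignment is then a family of sets $B_j\subset\Gamma$, none of which contains two antipodal points. Put $\eta_j=|B_j|/m\in[0,1]$.

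Condition AC becomes
\begin{equation}\label{aceq}
\Pr(\psi_j\in B_j\text{ for all }j\in J)=\Big(\frac\eta2\Big)^{|J|}\Big(1+\chi_J\,v\cos\sum_j\psi_j\Big).
\end{equation}
Summing over the $\psi_j$ gives
\begin{equation}\label{mom}
\E\prod_{j\in J}\eta_j=\eta^{|J|}\quad\text{for every }J .
\end{equation}

\begin{prop}\label{pbell}
If $\rho_v$ has a local model of efficiency $\eta$ for these directions, then
\[
v\le2\left[\frac{\sinc(\pi\eta/2)}{\sinc(\pi/2m)}\right]^n .
\]
\end{prop}

\begin{proof}
Among subsets of $\Gamma$ of a given size, consecutive points have the longest sum. Therefore
\begin{equation}\label{arc}
\Big|\sum_{\psi\in B_j}e^{i\psi}\Big|\le\frac{\sin(\pi\eta_j/2)}{\sin(\pi/2m)} .
\end{equation}
Multiply (\ref{aceq}), with $|J|=n$, by $\cos\sum_j\psi_j$ and sum over $\Gamma^n$. This gives
\[
\frac v2\,(m\eta)^n=\mathrm{Re}\,\E\prod_j\sum_{\psi\in B_j}e^{i\psi}\le\frac{\E\prod_j\sin(\pi\eta_j/2)}{\sin^n(\pi/2m)} .
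\]
On $[0,1]$ the nonnegative concave function $\sin(\pi x/2)$ lies below its tangent $L(x)$ at $x=\eta$. By (\ref{mom}), $\E\prod_jL(\eta_j)=L(\eta)^n=\sin^n(\pi\eta/2)$. The claim follows.
\end{proof}

Letting $m\to\infty$ gives $v\le2e^{-\pi^2n\eta^2/24}$, which is the upper bound in part (a). For $\eta=1$ and $m\to\infty$, P\ref{pbell} reduces to \.Zukowski's bound $v\le2(2/\pi)^n$ \cite{zuk}.

To obtain the exact constant we must control all harmonics, for arbitrary sets $B_j$. The next statement shows that, in the limit, such sets produce nothing beyond mixtures of windows. Its proof uses the classical approximation by accompanying compound Poisson laws \cite{gk}.

\begin{prop}\label{pgauss}
For each $n$ in an infinite sequence, let $X_1,\dots,X_n$ be independent angles whose densities with respect to arc length satisfy
\[
f_j(x)+f_j(x+\pi)\le\frac1{2\alpha_j}\quad\text{almost everywhere}.
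\]
Here $X_j$ and $\alpha_j$ may depend on $n$. Suppose that $\max_j\alpha_j\to0$ and $\liminf\frac13\sum_j\alpha_j^2\ge\sigma^2>0$. Then every weak limit point $\nu$ of the laws of $\sum_jX_j$ has a density in $\K_\sigma$.
\end{prop}

\begin{proof}
Pass to a subsequence along which the laws converge to $\nu$ and, for every integer $l$, the quantity
\[
D_n(l)=\sum_j\big(1-|\E e^{ilX_j}|^2\big)=\sum_j\E\big[1-\cos l(X_j-X_j')\big]
\]
converges in $[0,\infty]$. Here $X_j'$ is an independent copy of $X_j$. Since $D_n(l+l')\le2D_n(l)+2D_n(l')$, the integers for which the limit is finite form a subgroup $H$.

For $l\notin H$ we have $|\hat\nu(l)|^2\le\lim e^{-D_n(l)}=0$. If $H=\{0\}$, then $\nu$ is uniform. Otherwise $H=k\mathbb Z$ with $k\ge1$, and it suffices to find a probability measure $\mu$ such that
\begin{equation}\label{goal}
\hat\nu(kl)=\hat\mu(l)\,e^{-l^2\sigma_k^2/2}\quad\text{for all }l .
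\end{equation}

Let $Y_j\in(-\pi,\pi]$ be $kX_j$ shifted by a constant so that $\E e^{iY_j}$ is real and nonnegative. Then $\E\sin Y_j=0$. The numbers $d_j=\E(1-\cos Y_j)$ satisfy $\sum_jd_j\le D_n(k)\le C$ for some constant $C$.

The density of $Y_j$ is an average of $f_j$ over $k$ equally spaced points. When $k$ is even, these points come in antipodal pairs. The density is therefore at most $1/(2\beta_j)$, where $\beta_j=\alpha_j$ for odd $k$ and $\beta_j=2\alpha_j$ for even $k$. Note that $\liminf\frac13\sum_j\beta_j^2\ge\sigma_k^2$.

Fix $0<\epsilon<1/4$ and put
\[
I=\{j:d_j\le\epsilon^3\},\qquad V=\sum_{j\in I}\E\big[Y_j^2;\,|Y_j|\le\epsilon\big].
\]
At most $C/\epsilon^3$ indices lie outside $I$, so their contribution to $\sum_j\beta_j^2$ tends to zero. Since $y^2\le3(1-\cos y)$ for $|y|\le1$, we have $V\le3C$, and $\Pr(|Y_j|>\epsilon)\le3\epsilon$ for $j\in I$. A measure of mass $p$ with density at most $1/(2\beta)$ has second moment at least $p^3\beta^2/3$. Consequently, for large $n$,
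\[
V\ge V_\epsilon:=(1-4\epsilon)^3\sigma_k^2 .
\]

Fix $l$ and put $u_j=\E e^{ilY_j}-1$. There is a constant $C_l$ such that $|e^{ily}-1-il\sin y|\le C_l(1-\cos y)$ for all $y$. Hence $|u_j|\le C_ld_j$. Since $|1+u_j|\le1$ and $\mathrm{Re}\,u_j\le0$,
\[
\Big|\prod_{j\in I}(1+u_j)-\exp\sum_{j\in I}u_j\Big|\le\frac12\sum_{j\in I}|u_j|^2\le\frac12C_l^2C\epsilon^3 .
\]
Let $\Pi$ be the sum of the laws of the $Y_j$ with $j\in I$, and let $y_0=\int_{|y|\le\epsilon}y\,d\Pi$. Taylor's formula shows that $\sum_{j\in I}u_j$ differs by at most $|l|^3\epsilon V/6$ from
\[
\int_{|y|>\epsilon}(e^{ily}-1)\,d\Pi+ily_0-\frac{l^2V}2 .
\]
Both expressions have nonpositive real part, so their exponentials differ by no more than this. The exponential of the last expression is the characteristic function of a shifted compound Poisson law convolved with a Gaussian of variance $V$.

Collect the compound Poisson law, the shifts, the variables outside $I$ and a Gaussian of variance $V-V_\epsilon$ into one probability measure $\mu_{n,\epsilon}$ on the circle. It does not depend on $l$, and
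\[
\Big|\E e^{ilk\sum_jX_j}-\hat\mu_{n,\epsilon}(l)\,e^{-l^2V_\epsilon/2}\Big|\le C_l'\,\epsilon,
\]
with $C_l'$ independent of $n$ and $\epsilon$. Probability measures on the circle form a compact set. Letting $n\to\infty$ and then $\epsilon\to0$ along subsequences gives (\ref{goal}).
\end{proof}

\begin{prop}\label{popt}
Let $m=m_n$ satisfy $m_n/\sqrt n\to\infty$. If (\ref{aceq}) can be satisfied with $\eta=c/\sqrt n$ for infinitely many $n$, then $c\le c(v)$.
\end{prop}

\begin{proof}
Reweight the distribution of the assignments by $\eta^{-n}\prod_j\eta_j$. By (\ref{mom}) this gives a probability distribution $Q$, under which all $\eta_j$ are positive.

Given an assignment $B$, choose the $\psi_j$ independently and uniformly in the $B_j$. Let $X_j$ be $\psi_j$ plus an independent variable uniform on $[-\pi/2m,\pi/2m]$, and let $\nu_B$ be the law of $\sum_jX_j$. By (\ref{aceq}), after averaging over $Q$ the sum $\sum_j\psi_j$ has law $(1+v\cos\theta)/2m$ on $\Gamma$. The added variables multiply the Fourier coefficient of index $l$ by $\sinc^n(\pi l/2m)$, which tends to $1$. Thus
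\begin{equation}\label{conv}
\E_Q\,\nu_B\ \longrightarrow\ (1+v\cos\theta)\,d\theta/2\pi\quad\text{weakly}.
\end{equation}

Put $y_j=\min\{\eta/\eta_j,3/2\}$. By (\ref{mom}), for every $J$,
\[
\E_Q\prod_{j\in J}y_j\le\eta^{|J|-n}\,\E\prod_{j\notin J}\eta_j=1 .
\]
Expanding the product gives $\E_Q\prod_j(1-t+ty_j)\le1$ for $0\le t\le1$. Take $\delta=n^{-1/4}$ and $t=\delta/2$, and call $B$ \emph{regular} if $\sum_jy_j\le n(1+\delta)$. We have $\ln(1+t(y_j-1))\ge t(y_j-1)-t^2$. Markov's inequality therefore shows that $B$ is regular with $Q$-probability at least $1-e^{-\sqrt n/4}$.

Let $\alpha_j=\frac\pi2\min\{\eta_j,\sqrt3\,\eta\}$ and $\sigma=\pi c/\sqrt{12}$. The density of $X_j$ equals $1/(\pi\eta_j)$ on a set which is disjoint from its antipode up to endpoints, and vanishes elsewhere. It thus satisfies the density bound in P\ref{pgauss}. Also $\max_j\alpha_j\to0$. The inequality $x^{-2}\ge3-2x$ for $x>0$ gives $\min\{\eta_j^2/\eta^2,3\}\ge3-2y_j$. Hence, for regular $B$,
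\[
\frac13\sum_j\alpha_j^2\ge\frac{\pi^2\eta^2}{12}\sum_j(3-2y_j)\ge\sigma^2(1-2\delta).
\]

Metrize weak convergence by $d(\nu,\nu')=\sum_l2^{-|l|}|\hat\nu(l)-\hat\nu'(l)|$. By P\ref{pgauss} and compactness, $d(\nu_B,\K_\sigma)\to0$ uniformly over regular $B$. The distance to the convex set $\K_\sigma$ is a bounded convex function, so $d(\E_Q\nu_B,\K_\sigma)\to0$. Now (\ref{conv}) and P\ref{pK}(i) give $1+v\cos\theta\in\K_\sigma$. Hence $c\le c(v)$.
\end{proof}

This completes the proof of part (b). The number of settings it uses is close to the least possible: with $m$ settings, guessing each setting independently gives a local model of efficiency $1/m$ (compare \cite{mp}).

The bound of \cite{bhmr06} uses only events in which all particles are registered. The exponent $1/2$ also follows from these events alone. Suppose that (\ref{aceq}) holds just for $|J|=n$. Then $Q$ is still defined, and the variable $Z=\prod_j|\E e^{i\psi_j}|\in[0,1]$ has $Q$-mean at least $v/2$. Hence $Q(Z\ge v/4)\ge v/4$. On this event, (\ref{arc}) gives $\sum_j\eta_j^2\le24\pi^{-2}\Lambda$, where $\Lambda=\ln(4/v)-n\ln\sinc(\pi/2m)$. The inequality of the means then yields $\eta^nv/4\le(24\Lambda/\pi^2n)^{n/2}$, so that $\eta=O(n^{-1/2})$ for $m\ge\sqrt n$.

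\section{Examples of models and values of the threshold}\label{ex}

By Sec.~\ref{family}, every decomposition (\ref{K}) of $1+v\cos\theta$ yields finite local models for large $n$. We give two such decompositions, each with a converse. Throughout, $q=q_1=e^{-\sigma^2/2}$, so that $\ln(1/q)=\pi^2c^2/24$ when $\sigma=\pi c/\sqrt{12}$.

\subsection{Strong and moderate noise: a model with two main phase shifts}

\begin{prop}\label{pstrong}
For all $v$, $\sigma(v)^2/2\le\ln(\sqrt2/v)$. For $v\le3/4$, $\sigma(v)^2/2\ge\ln(\sqrt2/v)-v^8/8$.
\end{prop}

\begin{proof}
Integrate the terms of (\ref{K}) against $\sqrt2\,q^{-1}\cos\theta-\frac12q^{-4}\cos2\theta$. For $k=1$ the result is
\[
\sqrt2\cos\omega-\tfrac12\cos2\omega=1-\big(\cos\omega-1/\sqrt2\big)^2\le1 .
\]
For $k=2$ it is $-\frac12\cos\omega$. For $k\ge3$ and for the constant it is $0$. For $1+v\cos\theta$ the same integral equals $v/(\sqrt2q)$. Thus $1+v\cos\theta\in\K_\sigma$ implies $v\le\sqrt2q$, which is the upper bound.

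For the lower bound, use the two shifts $\omega=\pm\pi/4$, which remove the second harmonic:
\[
\tfrac12W_\sigma\big(\theta-\tfrac\pi4\big)+\tfrac12W_\sigma\big(\theta+\tfrac\pi4\big)=1+\sqrt2\,q\cos\theta+\sum_{l\ge3}\beta_l\cos l\theta,\qquad\beta_l=2q^{l^2}\cos\frac{l\pi}4 .
\]
Cancel the harmonic of index $l\ge3$ by adding $|\beta_l|/q_l$ times the appropriate function of P\ref{pK}(ii). After normalization we obtain
\[
1+\frac{\sqrt2\,q}{1+R}\cos\theta\in\K_\sigma,\qquad R=\sum_{l\ge3}\frac{|\beta_l|}{q_l}\le\sqrt2\,q^8+2q^{12}+\frac{2q^{21}}{1-q}.
\]
In particular $R\le1.6\,q^8$ for $q\le0.54$.

For $v\le3/4$, choose $q=(1+v^8/8)\,v/\sqrt2$. Then $q\le0.54$ and $q^8\le1.11\,v^8/16$, so $R\le v^8/8$. The visibility obtained is therefore at least $v$, and $\ln(1/q)\ge\ln(\sqrt2/v)-v^8/8$.
\end{proof}

The two resulting bounds on $c(v)$ differ by less than one per cent for $v\le3/4$. For example, they give $c(1/2)=1.590$ to three decimal places.

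\subsection{Weak noise: a model with frequencies $1,3,9,\dots$}

\begin{prop}\label{pweak}
$\sigma(v)^2\ln\frac1{1-v}\to\pi^2/18$ as $v\to1$. Equivalently, $c(v)^2\ln\frac1{1-v}\to2/3$.
\end{prop}

\begin{proof}
We use the variable $x=\theta-\pi$, so that the function to be decomposed is $1-v\cos x$.

\emph{Lower bound.} Define even periodic functions recursively by
\[
f_0(x)=1-q^{-1}\cos x,\qquad f_i^\sharp(x)=f_i(\|x\|/3),\qquad f_{i+1}=W_{\sqrt8\sigma}*f_i^\sharp .
\]
Each $f_i$ has Lipschitz constant at most $3^{-i}/q$ and is nondecreasing on $[0,\pi]$. For the latter claim, note that for a wrapped Gaussian $W$ and an even Lipschitz function $f$,
\[
(W*f)'(x)=\frac1{2\pi}\int_0^\pi\big[W(x-y)-W(x+y)\big]f'(y)\,dy ,
\]
and that the bracket is nonnegative for $x,y\in[0,\pi]$.

Put $h_i(x)=f_i(x)-f_i^\sharp(3x)$. Since $\|3x\|\le3\|x\|$, we have $0\le h_i\le\pi3^{-i}/q$. Moreover $h_i(x)=0$ for $\|x\|\le\pi/3$.

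Let $F_i=W_\sigma*f_i$, so that $F_0=1-\cos x$. Because $W_{3\sigma}=W_\sigma*W_{\sqrt8\sigma}$,
\[
(W_\sigma*h_i)(x)=F_i(x)-F_{i+1}(3x).
\]
Evaluate this identity at $3^ix$ and sum over $i$. The sum telescopes, and the oscillation of $F_i$ tends to zero. We get
\[
1+\epsilon-\cos x=\sum_{i\ge0}(W_\sigma*h_i)(3^ix),\qquad\epsilon=\sum_{i\ge0}(W_\sigma*h_i)(0)\le\frac{3\pi}{2q}\,e^{-\pi^2/18\sigma^2}.
\]
The bound on $\epsilon$ holds because a centred Gaussian of variance $\sigma^2$ exceeds $\pi/3$ in modulus with probability at most $e^{-\pi^2/18\sigma^2}$.

All the frequencies $3^i$ are odd, so $1-(1+\epsilon)^{-1}\cos x\in\K_\sigma$. Take $\sigma^2=\zeta/\ln\frac1{1-v}$ with $0<\zeta<\pi^2/18$. Then $\epsilon\le1-v$ for $v$ close to $1$, and hence $\sigma(v)\ge\sigma$.

\emph{Upper bound.} Every element of $\K_\sigma$ is at least $\min W_\sigma>0$. It follows that $\sigma(v)\to0$ as $v\to1$. If the upper bound fails, there are therefore $r\in(\pi/3,\pi/2)$ and a sequence $\sigma\to0$ along which
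\[
1-v\cos x\in\K_\sigma,\qquad1-v\le e^{-r^2/2\sigma^2}.
\]
By reflection symmetry we may take all the $\mu_k$ in (\ref{K}) to be even.

Evaluate (\ref{K}) at $x=0$ and use $W_{\sigma_k}(\omega)\ge e^{-\|\omega\|^2/2\sigma_k^2}$, which holds for small $\sigma$. For each $r'<r$, the $\mu_k$-mass of $\{\|\omega\|\le r'\}$ tends to zero if $k$ is odd, and that of $\{\|\omega\|\le2r'\}$ tends to zero if $k$ is even. Pass to a subsequence along which every $\mu_k$ converges weakly. Comparing Fourier coefficients gives
\begin{equation}\label{lim}
(1-\cos x)\,\frac{dx}{2\pi}=w\,\frac{dx}{2\pi}+\sum_k\nu_k,\qquad w\ge0 .
\end{equation}
Here $\nu_k$ is a nonnegative even measure of period $2\pi/k$. It vanishes on $\{\|kx\|<r\}$ for odd $k$ and on $\{\|kx\|<2r\}$ for even $k$. By (\ref{lim}) it is absolutely continuous.

Fix a large integer $N$. For $k\ge N$, the arc $\|x\|\le\pi/N$ contains at least $k/2N$ periods of $\nu_k$. The left side of (\ref{lim}) gives this arc a mass of at most $\pi^2/(6N^3)$. Hence
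\[
\sum_{k\ge N}|\nu_k|\le\frac{\pi^2}{3N^2}.
\]

Put $\ell=(r-\pi/3)/N$ and consider the arcs $I_-=(\pi/3-\ell,\pi/3)$ and $I_+=(\pi/3,\pi/3+\ell)$. We compare their masses term by term.
\begin{itemize}
\item If $k\ge N$, then $\nu_k(I_\pm)\le(\ell/2\pi+1/k)|\nu_k|\le2|\nu_k|/N$.
\item If $k<N$ and $k\not\equiv3\pmod6$, then on $I_\pm$ we have $\|kx\|<r$ for odd $k$, and $\|kx\|<r+\pi/3<2r$ for even $k$. Thus $\nu_k(I_\pm)=0$.
\item If $k\equiv3\pmod6$, then $\nu_k$ is even and has period $2\pi/3$. It is therefore symmetric about $\pi/3$, and $\nu_k(I_+)=\nu_k(I_-)$.
\end{itemize}
The right side of (\ref{lim}) thus gives $I_+$ and $I_-$ masses that differ by at most $2\pi^2/(3N^3)$. On the left side the difference is $\sqrt3\,(1-\cos\ell)/2\pi$, which is asymptotic to a positive multiple of $N^{-2}$. This is a contradiction for large $N$.
\end{proof}

Statements P\ref{pstrong} and P\ref{pweak} give part (c), and the Theorem is proved.

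\end{document}
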